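\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\scal}{\text{\rm scal}}
\newcommand{\Ric}{\text{\rm Ric}{}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A short proof that pinched ancient Ricci flows have constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns solutions of the Ricci flow
\[\frac{\partial}{\partial t} g = -2 \, \Ric_{g(t)}\]
on a compact connected manifold $M$ which are ancient, that is, defined for all $t \in (-\infty,0)$. Ancient solutions serve as models for singularities, and it is natural to ask which curvature conditions force them to be space forms.

S.~Brendle, G.~Huisken, and C.~Sinestrari \cite{BHS} showed that a scale-invariant pinching condition is enough. Their result was extended to complete solutions by T.~Yokota \cite{Yokota}, and their estimates were localized by M.-C.~Lee and P.~Topping \cite{Lee-Topping}. We give a short, self-contained proof of the two main theorems of \cite{BHS}.

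\begin{theorem}
\label{dim.3}
Let $g(t)$ be an ancient Ricci flow on a compact manifold of dimension $3$. If $\Ric \geq \rho \, \scal \, g \geq 0$ at all points and times for some constant $\rho>0$, then every metric $g(t)$ has constant sectional curvature.
\end{theorem}

\begin{theorem}
\label{higher.dim}
Let $g(t)$ be an ancient Ricci flow on a compact manifold of dimension $n \geq 4$. Assume that, for some constant $\rho>0$, the inequalities
\[R_{1313} + \lambda^2 R_{1414} + R_{2323} + \lambda^2 R_{2424} - 2\lambda \, R_{1234} \geq \rho \, \scal \geq 0\]
hold at all points and times, for every orthonormal four-frame and every $\lambda \in [0,1]$. Then every metric $g(t)$ has constant sectional curvature.
\end{theorem}

In \cite{BHS}, Theorem \ref{dim.3} is derived from Hamilton's estimates in \cite{Hamilton1}. Theorem \ref{higher.dim} is proved there by moving through two families of invariant cones. The first is built from results of \cite{Brendle1} and \cite{Bohm-Wilking}. The second is the pinching family of \cite{Brendle-Schoen}, which follows the construction of C.~B\"ohm and B.~Wilking \cite{Bohm-Wilking} and itself consists of two pieces. All earlier proofs of Theorem \ref{higher.dim} known to us depend on that construction; see \cite{Lee-Topping}, Section 2, for a recent account.

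We replace these families by the two tensors
\begin{equation}
\label{definition}
P_b = \Ric - b \, \scal \, g, \qquad S_b = R - b \, \Ric \owedge g + b^2 \, \scal \, I,
\end{equation}
where $0 \leq b \leq \frac{1}{n}$ and $I = \frac{1}{2} \, g \owedge g$. They satisfy evolution equations whose signs can be read off directly (Proposition \ref{evolution}). On a pinched ancient solution, $P_b \geq 0$ forces $S_b$ to be uniformly positive, and this in turn improves the inequality $P_b \geq 0$ unless $b = \frac{1}{n}$. So the solution is Einstein, and constant curvature follows in a few lines. The argument is the same for all $n \geq 3$. Apart from the standard evolution equations for the curvature and Schur's lemma, everything we use is proved below.

Several ingredients come from earlier work. The idea of subtracting a multiple of $\Ric \owedge g$ while keeping track of the Ricci pinching is due to B\"ohm and Wilking, and $S_b$ is a different path in their two-parameter family of transformations. The continuity method is that of \cite{BHS}, and quadratic differential inequalities like the one in Lemma \ref{maximum.principle} are used in \cite{Yokota} and \cite{Lee-Topping}. Lemma \ref{null.vector} and its proof are due to Wilking \cite{Wilking}; the curvature conditions involved go back to \cite{Brendle1}, \cite{Brendle-Schoen}, and \cite{Ni-Wolfson}. Lemma \ref{product} is Lemma 2.1 in \cite{Brendle3}. The term $|\langle v,v \rangle|$ in Proposition \ref{improvement} is modeled on Proposition 10 in \cite{Brendle1} and Lemma 4.2 in \cite{BCRW}, and the final step for Einstein metrics follows \cite{Brendle2}. What we believe to be new is the choice (\ref{definition}), the identities it satisfies, and the use of the single Proposition \ref{improvement} for every improvement of the full curvature tensor.

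\section{Algebraic preliminaries}

Fix $n \geq 3$. For an algebraic curvature tensor $T$ on $\mathbb{R}^n$ and symmetric two-tensors $A,A'$, we write
\begin{align*}
Q(T)_{ijkl} &= \sum_{p,q} \big ( T_{ijpq} T_{klpq} + 2 \, T_{ipkq} T_{jplq} - 2 \, T_{iplq} T_{jpkq} \big ), \\
(A \owedge A')_{ijkl} &= A_{ik} A'_{jl} - A_{il} A'_{jk} - A_{jk} A'_{il} + A_{jl} A'_{ik}, \\
(T * A)_{ik} &= \sum_{p,q} T_{ipkq} A_{pq}.
\end{align*}
Thus $\Ric(T) = T*g$. Let $B$ be the symmetric bilinear map with $B(T,T) = Q(T)$.

We give $\Lambda^2 \mathbb{R}^n$ the inner product for which the $e_i \wedge e_j$, $i<j$, are orthonormal. We regard $T$ as a symmetric bilinear form or operator on this space, with operator norm $\|T\|$; then $I$ is the identity. We extend $T$ and $\langle \cdot,\cdot \rangle$ complex bilinearly, and put $|v|^2 = \langle v,\bar{v} \rangle$. A two-vector is decomposable if it has the form $z \wedge w$ with $z,w \in \mathbb{C}^n$. Define closed convex cones $\hat{C} \subset \tilde{C}$ by
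\begin{align*}
\hat{C} &= \{T: T(v,\bar{v}) \geq 0 \text{ for all decomposable $v$}\}, \\
\tilde{C} &= \{T: T(v,\bar{v}) \geq 0 \text{ for all decomposable $v$ with $\langle v,v \rangle = 0$}\}.
\end{align*}
Both contain every $T$ which is nonnegative as an operator. Elements of $\hat{C}$ have nonnegative sectional curvature.

\begin{lemma}
\label{hypothesis}
Under the assumptions of either Theorem \ref{dim.3} or Theorem \ref{higher.dim},
\[R - \tfrac{\rho}{4} \, \scal \, I \in \tilde{C}, \qquad \Ric \geq \rho \, \scal \, g, \qquad \|R\| \leq c(n) \, \scal.\]
\end{lemma}

\textbf{Proof.}
Let $v \neq 0$ be decomposable with $\langle v,v \rangle = 0$. Then $\langle \cdot,\cdot \rangle$ is degenerate on the plane of $v$, so this plane contains a vector $z \neq 0$ orthogonal to the whole plane. Choose $w \neq 0$ in the plane with $\langle \bar{z},w \rangle = 0$, and multiply it by a phase so that $\langle w,w \rangle \geq 0$. After scaling, $z = e_1+ie_2$ and $w = e_3+i\lambda e_4$, where the $e_j$ are orthonormal and $\lambda \in [0,1]$. (If $n=3$, then $w=e_3$.) So we may assume $v = z \wedge w$, and then $|v|^2 \leq 4$. By the Bianchi identity, $R(v,\bar{v})$ is the left hand side in Theorem \ref{higher.dim}; if $n=3$, it is $\Ric(e_3,e_3)$. This gives the first claim.

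In particular, the sectional curvatures $K_{ij}$ in any orthonormal basis satisfy $K_{ij}+K_{ik} \geq \rho \, \scal \geq 0$ for distinct $i,j,k$. Averaging over $j,k$ gives the second claim. The quantities $K_{ij}+K_{ik}$, $j<k$, add up to $(n-2) \, \scal$, so each lies between $0$ and $(n-2) \, \scal$. Since
\[2K_{12} = (K_{12}+K_{13}) + (K_{21}+K_{23}) - (K_{31}+K_{32}),\]
the third claim follows. \qed

\begin{lemma}[Wilking \cite{Wilking}]
\label{null.vector}
Let $k \geq 0$. Suppose that $T(u,\bar{u}) + k \, |\langle u,u \rangle| \geq 0$ for all decomposable $u$, with equality for $u=v$. Then $Q(T)(v,\bar{v}) \geq 0$.
\end{lemma}

\textbf{Proof.}
Identify $\Lambda^2 \mathbb{C}^n$ with $\mathfrak{so}(n,\mathbb{C})$. Let $L = \ad_v$; its Hermitian adjoint is $L^* = -\ad_{\bar{v}}$. Write $T = \sum \mu_\alpha \, \varphi_\alpha \otimes \varphi_\alpha$ in a real orthonormal eigenbasis. Substituting this into the definition of $Q$ gives Hamilton's formula \cite{Hamilton2}
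\[Q(T)(v,\bar{v}) = 2 \, |Tv|^2 + \sum_{\alpha,\beta} \mu_\alpha \mu_\beta \, |\langle [\varphi_\alpha,\varphi_\beta],v \rangle|^2 = 2 \, |Tv|^2 + \tr(L^*TLT).\]

For $\xi \in \mathfrak{so}(n,\mathbb{C})$ and $\zeta \in \mathbb{C}$, the two-vector $v_\zeta = \exp(\zeta \ad_\xi) \, v$ is decomposable, and $\langle v_\zeta,v_\zeta \rangle = \langle v,v \rangle$. Hence $T(v_\zeta,\overline{v_\zeta})$ has a minimum at $\zeta=0$. As $v_\zeta$ is holomorphic in $\zeta$, applying $\partial_\zeta \partial_{\bar{\zeta}}$ yields $T(L\xi,\overline{L\xi}) \geq 0$. Thus $T$ is nonnegative on the image of $L$ and, by conjugation, on the image of $L^*$. So $L^*TL$ is a nonnegative operator, and $T$ is nonnegative on its image. Taking the trace in an eigenbasis of $L^*TL$, we obtain $\tr(L^*TLT) \geq 0$. \qed

\begin{lemma}[Brendle \cite{Brendle3}]
\label{product}
We have
\begin{align*}
B(T,A \owedge g) &= \Ric(T) \owedge A + (T*A) \owedge g, \\
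Q(A \owedge g) &= (n-2) \, A \owedge A + \big ( 2 \tr(A) \, A - 2A^2 + |A|^2 \, g \big ) \owedge g.
\end{align*}
\end{lemma}

\textbf{Proof.}
Let $A$ be diagonal with eigenvalues $a_i$. Then $U = A \owedge g$ has components $U_{ijkl} = (a_i+a_j)(\delta_{ik} \delta_{jl} - \delta_{il} \delta_{jk})$, so
\begin{align*}
\sum_{p,q} T_{ijpq} U_{klpq} &= 2 \, (a_k+a_l) \, T_{ijkl}, \\
\sum_{p,q} T_{ipkq} U_{jplq} &= \Ric(T)_{ik} A_{jl} + (T*A)_{ik} \, \delta_{jl} - (a_j+a_l) \, T_{ilkj}.
\end{align*}
Hence the two sides of the first formula differ by
\[(a_i+a_j+a_k+a_l) \, (T_{ijkl}+T_{iklj}+T_{iljk}) = 0.\]
For the second formula, take $T=U$ and use $\Ric(U) = (n-2)A + \tr(A) \, g$ and
\begin{equation}
\label{star}
(A \owedge g)*A = |A|^2 \, g + \tr(A) \, A - 2A^2.
\end{equation}
This completes the proof. \qed

\section{Pinching estimates for ancient solutions}

From now on, $g(t)$ is as in Theorem \ref{dim.3} or Theorem \ref{higher.dim}, and we abbreviate $s = \scal$. Note that $|\Ric| \leq s$, since $\Ric \geq 0$. Unless a point is specified, pointwise conditions are meant to hold on all of $M \times (-\infty,0)$, with uniform constants.

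Let $\Box = D_t - \Delta$, where $D_t$ is the covariant time derivative given by Uhlenbeck's trick, so that $D_t g = 0$. The standard evolution equations (see \cite{Hamilton2} or \cite{Brendle-book}, Chapter 2) are
\[\Box R = Q(R), \qquad \Box \Ric = 2 \, R*\Ric, \qquad \Box s = 2 \, |\Ric|^2.\]

We use the maximum principle in the following form. Let $V$ be either the bundle of unit tangent vectors or the bundle of decomposable complex two-vectors of unit length. Let $H$ be a smooth time-dependent symmetric two-tensor in the first case, and a smooth time-dependent algebraic curvature tensor in the second. Let $\omega$ be a positive, continuous, $O(n)$-invariant function on the fiber of $V$. By a \emph{contact} we mean a vector $v \in V_{(x,t)}$ together with a number $f>0$ such that
\[H(u,\bar{u}) + f \, \omega(u) \geq 0 \quad \text{for all $u \in V_{(x,t)}$, with equality for $u=v$.}\]

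\begin{lemma}
\label{maximum.principle}
Suppose there is a constant $c>0$ such that $(\Box H)(v,\bar{v}) \geq c f^2$ at every contact. Then $H(u,\bar{u}) \geq 0$ for all $u \in V$.
\end{lemma}

\textbf{Proof.}
Fix $t_0<0$ and $N > c^{-1} \max \omega$, and put $f(t) = N/(t-t_0)$. Since $M$ is compact, $H(u,\bar{u}) + f(t) \, \omega(u)$ is positive for $t$ slightly larger than $t_0$. Suppose that it vanishes for the first time at $v \in V_{(x,t)}$. Extend $v$ by parallel transport along geodesics from $x$, and in time by $D_t v = 0$. The extension lies in $V$, and $\omega$ is constant along it. At $(x,t)$ we therefore obtain
\[0 \geq (\Box H)(v,\bar{v}) + f' \, \omega(v) \geq \big ( c - N^{-1} \omega(v) \big ) f^2 > 0,\]
which is absurd. So $H(u,\bar{u}) + f(t) \, \omega(u) > 0$ for all $t>t_0$. Now let $t_0 \to -\infty$. \qed

\medskip

The next result passes from the larger cone to the smaller one and gains a definite amount at the same time.

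\begin{proposition}
\label{improvement}
Let $S$ be a smooth time-dependent algebraic curvature tensor such that, for some constants $\Lambda,\varepsilon>0$,
\[S \in \tilde{C}, \qquad \|S\| \leq \Lambda s, \qquad \Box S - Q(S) \geq \varepsilon s^2 \, I.\]
Then $S - \delta s \, I \in \hat{C}$, where $\delta>0$ depends only on $n$, $\Lambda$, and $\varepsilon$.
\end{proposition}

\textbf{Proof.}
Let $\delta \in (0,1)$, to be fixed below. Consider the pairs $(T,u)$ where $T \in \tilde{C}$, $\|T\| \leq \Lambda$, and $u$ is a decomposable unit two-vector. Those with $T(u,\bar{u}) \leq -\delta$ form a compact set on which $\langle u,u \rangle$ does not vanish. Hence there is a constant $K>0$ such that
\[T(u,\bar{u}) + \delta + K \, |\langle u,u \rangle| \geq 0\]
for all pairs. We apply Lemma \ref{maximum.principle} with
\[H = S - \delta s \, I, \qquad \omega(u) = 2\delta + K \, |\langle u,u \rangle|.\]
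By the choice of $K$, we have $H(u,\bar{u}) + s \, \omega(u) \geq 0$. Thus $f \leq s$ at every contact $(v,f)$.

At such a contact, the tensor $T = S + \delta \, (2f-s) \, I$ satisfies the assumption of Lemma \ref{null.vector} with $k = Kf$. So $Q(T)(v,\bar{v}) \geq 0$. Since $\|T-S\| \leq \delta s$ and $Q$ is quadratic, it follows that $Q(S)(v,\bar{v}) \geq -\Lambda' \delta s^2$, where $\Lambda'$ depends only on $n$ and $\Lambda$. Therefore
\[(\Box H)(v,\bar{v}) = (\Box S)(v,\bar{v}) - 2\delta \, |\Ric|^2 \geq \big ( \varepsilon - (\Lambda'+2) \, \delta \big ) s^2.\]
Choose $\delta$ with $(\Lambda'+2) \, \delta \leq \frac{\varepsilon}{2}$. Then the right hand side is at least $\frac{\varepsilon}{2} f^2$, and Lemma \ref{maximum.principle} gives $H \in \hat{C}$. \qed

\medskip

We now compute the evolution of the tensors (\ref{definition}). By Lemma \ref{product}, any tensor of the form $S = R - A \owedge g$ satisfies
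\begin{equation}
\label{general}
\Box S - Q(S) = 2 \, \Ric \owedge A + (2 \, R*A - \Box A) \owedge g - Q(A \owedge g).
\end{equation}

\begin{proposition}
\label{evolution}
The tensors $P = P_b$ and $S = S_b$ satisfy
\begin{align}
\Box S - Q(S) &= b \, \big ( 2-(n-2)b \big ) \, P \owedge P + 2b^2 \, (P^2 + 2bs \, P) \owedge g + 2b^4 s^2 \, I, \label{S.equation} \\
\tfrac{1}{2} \, \Box P &= S*P + b \, \big ( \tr(P) + (1-b) s \big ) \, P - 2b \, P^2. \label{P.equation}
\end{align}
In particular, if $0 < b \leq \frac{1}{n}$ and $P_b \geq 0$, then $\Box S_b - Q(S_b) \geq 2b^4 s^2 \, I$.
\end{proposition}

\textbf{Proof.}
We use (\ref{general}) with $A = b \, \Ric - \frac{1}{2} b^2 s \, g$. In this case,
\[2 \, R*A - \Box A = b^2 \, (|\Ric|^2 \, g - s \, \Ric).\]
Choose an orthonormal basis in which $P$ is diagonal, with eigenvalues $p_i$. The eigenvalues of $\Ric$ and $A$ are $r_i = p_i + bs$ and $a_i = b p_i + \frac{1}{2} b^2 s$. Moreover,
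\[\tr(A) = \big ( b - \tfrac{n}{2} b^2 \big ) s, \qquad b^2 \, |\Ric|^2 - |A|^2 = \big ( b^3 - \tfrac{n}{4} b^4 \big ) s^2.\]
(This cancellation of $|\Ric|^2$ is the reason for the coefficient $b^2$ in the definition of $S_b$.) By (\ref{general}) and Lemma \ref{product}, the operator $\frac{1}{2} (\Box S - Q(S))$ is diagonal in the basis $e_i \wedge e_j$, with eigenvalues
\begin{align*}
&r_i a_j + r_j a_i - \tfrac{1}{2} b^2 s \, (r_i+r_j) + \big ( b^2 \, |\Ric|^2 - |A|^2 \big ) \\
&\qquad - (n-2) \, a_i a_j - \tr(A) \, (a_i+a_j) + a_i^2 + a_j^2 \\
&= b \, \big ( 2-(n-2)b \big ) \, p_i p_j + b^2 \, (p_i^2+p_j^2) + 2b^3 s \, (p_i+p_j) + b^4 s^2.
\end{align*}
This proves (\ref{S.equation}), as well as the last assertion.

Next, we have $R = S + b \, P \owedge g + b^2 s \, I$ and $I*P = \tr(P) \, g - P$. Using (\ref{star}), we find
\begin{align*}
R*\Ric &= R*P + bs \, (P + bs \, g) \\
&= S*P + b \, \big ( \tr(P) + (1-b) s \big ) \, P - 2b \, P^2 \\
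&\qquad + b \, \big ( |P|^2 + bs \tr(P) + bs^2 \big ) \, g.
\end{align*}
Since $s = \tr(P) + nbs$, the last term equals $b \, |\Ric|^2 \, g$. As $\frac{1}{2} \, \Box P = R*\Ric - b \, |\Ric|^2 \, g$, we obtain (\ref{P.equation}). \qed

\section{Proof of Theorems \ref{dim.3} and \ref{higher.dim}}

We first show that Ricci pinching controls the full curvature tensor.

\begin{proposition}
\label{step.1}
If $0 < b \leq \frac{1}{n}$ and $P_b \geq 0$, then $S_b - \delta s \, I \in \hat{C}$ for some $\delta>0$.
\end{proposition}

\textbf{Proof.}
By Lemma \ref{hypothesis}, there is a constant $\Lambda$ such that
\[\|S_\beta\| \leq \Lambda s, \qquad \|S_\beta - S_{\beta'}\| \leq \Lambda \, |\beta-\beta'| \, s\]
for all $\beta,\beta' \in [0,b]$. Since $S_0 - \frac{\rho}{4} s \, I \in \tilde{C}$, we have $S_{\beta_0} \in \tilde{C}$ for $\beta_0 = \min \{b,\frac{\rho}{4\Lambda}\}$.

For every $\beta \in [\beta_0,b]$ we have $P_\beta \geq 0$, hence $\Box S_\beta - Q(S_\beta) \geq 2\beta_0^4 s^2 \, I$ by Proposition \ref{evolution}. So Proposition \ref{improvement} provides one $\delta>0$ such that, for all $\beta \in [\beta_0,b]$,
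\[S_\beta \in \tilde{C} \quad \Longrightarrow \quad S_\beta - \delta s \, I \in \hat{C}.\]
The conclusion implies $S_{\beta'} \in \hat{C} \subset \tilde{C}$ for all $\beta' \in [\beta_0,b]$ with $|\beta'-\beta| \leq \delta/\Lambda$. Starting from $\beta_0$, we reach $b$ in finitely many steps. \qed

\begin{proposition}
\label{step.2}
We have $\Ric = \frac{1}{n} s \, g$ and $R - \frac{1}{n^2} s \, I \in \hat{C}$.
\end{proposition}

\textbf{Proof.}
Let $b$ be the largest number in $(0,\frac{1}{n}]$ with $P_b \geq 0$; it exists by Lemma \ref{hypothesis}. By Proposition \ref{step.1}, the sectional curvatures of $S_b$ are at least $\delta s$ for some $\delta>0$.

Suppose that $b<\frac{1}{n}$, and put $\eta = \frac{1}{4} \, \delta \, (1-nb) > 0$. We apply Lemma \ref{maximum.principle} to $H = P_b - \eta s \, g$ with $\omega=1$. At a contact $(v,f)$, we may diagonalize $P_b$ with eigenvalues $0 \leq p_1 \leq \hdots \leq p_n$ and $e_1 = v$. Then $f = \eta s - p_1 \leq \eta s$. Since $\tr(P_b) \geq 2p_1$, the last two terms in (\ref{P.equation}) have a nonnegative sum in the direction $v$. Consequently,
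\[(\Box P_b)(v,v) \geq 2 \sum_{j=2}^n (S_b)_{1j1j} \, p_j \geq 2\delta s \sum_{j=2}^n p_j \geq \delta s \tr(P_b) = 4\eta s^2.\]
It follows that
\[(\Box H)(v,v) \geq 4\eta s^2 - 2\eta \, |\Ric|^2 \geq 2\eta s^2 \geq 2\eta^{-1} f^2.\]
Lemma \ref{maximum.principle} now gives $P_{b+\eta} \geq 0$, contrary to the choice of $b$.

Thus $b = \frac{1}{n}$. The tensor $P_b$ is then nonnegative and trace-free, so it vanishes. Hence $R - \frac{1}{n^2} s \, I = S_b \in \hat{C}$. \qed

\medskip

We can now finish the proof of both theorems. Let $\kappa$ be the largest number in $[\frac{1}{n^2},\frac{1}{n(n-1)}]$ such that $S = R - \kappa s \, I$ lies in $\hat{C}$. We use (\ref{general}) with $A = \frac{1}{2} \kappa s \, g$. Since $\Ric = \frac{1}{n} s \, g$, we have $2 \, R*A - \Box A = 0$. Moreover, $Q(I) = 2(n-1) \, I$ by Lemma \ref{product}. Therefore
\[\Box S - Q(S) = \frac{2\kappa}{n} \, \big ( 1 - n(n-1) \, \kappa \big ) \, s^2 \, I.\]
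If $\kappa < \frac{1}{n(n-1)}$, then Proposition \ref{improvement} would allow us to increase $\kappa$. So $\kappa = \frac{1}{n(n-1)}$. The tensor $S$ now has nonnegative sectional curvature and zero scalar curvature, which forces $S=0$. By Schur's lemma, each metric $g(t)$ has constant sectional curvature. \qed

\end{document}
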